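# A short combinatorial proof of the $n^{4/5+\varepsilon}$-approximation for directed weighted spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigorescu, Kumar and Lin gave a randomized $\tilde O(n^{4/5+\varepsilon})$-approximation for the pairwise weighted spanner problem with polynomially bounded integer lengths. We give a short, self-contained proof that uses no linear programming, no randomness and no approximation algorithm as a black box. It also removes the restriction on the lengths. In a separate final section, we change one step to lower the exponent to $2/3+\varepsilon$ in the original setting.

## 1. Introduction

An instance of **Pairwise Weighted Spanner** consists of:

- a simple digraph $G=(V,E)$ on $n\ge2$ vertices;
- nonnegative rational edge costs $c$ and edge lengths $\ell$;
- $k\le n^2$ demands $(s_i,t_i,D_i)$.

For $F\subseteq E$, let $d_F$ denote distance in $(V,F)$ with respect to $\ell$. We say that $F$ *settles* demand $i$ if $d_F(s_i,t_i)\le D_i$. We assume that $E$ settles every demand. The goal is to find a cheapest edge set that does so, and its cost is denoted by $\mathrm{OPT}$.

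### Previous results

The main theorem of Grigorescu, Kumar and Lin [9, Theorem 1.2] is a randomized polynomial-time $\tilde O(n^{4/5+\varepsilon})$-approximation for lengths in $\{1,\dots,\mathrm{poly}(n)\}$. To my knowledge, this is the best known ratio in terms of $n$. The only other proof I know is the same authors' extension to buy-at-bulk costs [10], which follows the same plan. For well-conditioned rational lengths, [10] obtains ratio $\tilde O(k^{1/2+\varepsilon})$ while slightly violating the distance bounds. For unit costs and arbitrary lengths, ratio $\tilde O(n^{4/5})$ is known [11].

Without distance bounds, the problem is Directed Steiner Forest. For that problem, Feldman, Kortsarz and Nutov [7] obtained $O(n^{4/5+\varepsilon})$. Berman et al. [1] improved this to $O(n^{2/3+\varepsilon})$, which remains the best ratio in terms of $n$ (see [5]).

### What is new

**Theorem 1.** *For every fixed integer $h\ge1$, Pairwise Weighted Spanner has a deterministic polynomial-time $O(n^{4/5+1/h}\log^4 n)$-approximation. The lengths may be arbitrary nonnegative rationals, and all distance bounds are met exactly.*

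Taking $h=\lceil1/\varepsilon\rceil$ gives the theorem of [9] at full strength. The main contribution is the proof, which replaces the earlier machinery as follows.

| The proof in [9] | This proof |
|---|---|
| An exponential-size path LP, dual separation by a multicriteria approximation scheme [14], randomized rounding, and a union bound over antispanners | Each demand splits a budget evenly among a few edges, and we buy the fully paid edges |
| Minimum-density junction trees, through a label-cover LP [6] and group Steiner rounding [3, 8] on a shallow tree | A one-pass tree recursion, combined with binary search |
| A separate algorithm for "thick" pairs, using sampled hubs and restricted shortest paths | A double count, used only in the analysis |

Sections 2–4 contain the entire proof. Section 5 is not needed for Theorem 1. It proves the following improvement, which is asked for in the first open question of [9].

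**Theorem 2.** *For lengths in $\{1,\dots,\mathrm{poly}(n)\}$ and every fixed $h\ge1$, there is an $O(n^{2/3+1/h}\log^4 n)$-approximation that runs in expected polynomial time.*

**Borrowed ideas.** The three-way classification of demands in Lemma 6, including the count of expensive paths, comes from [7] and is also used in [1, 9]. Lemma 3 is a fixed-threshold, one-pass variant of recursive greedy [15, 2, 4]. Lemma 4 is height reduction [15, 13], unfolded into a tree as in [3]; we prove the version we need. Medians of path lengths are used in [6] to prune an LP solution, whereas we use them for binary search. Cost rounding is standard [12]. The rounding argument in Section 5 adapts that of [1].

## 2. Preliminaries

**Small integer costs.** Let $M\ge0$ be the least number such that the edges of cost at most $M$ settle all demands. If $M=0$, output these edges. Otherwise $M\le\mathrm{OPT}\le n^2M$.

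Delete the edges of cost above $n^2M$, and replace every remaining cost $c(e)$ by $\lfloor n^2c(e)/M\rfloor+1$. The new cost of any edge set is at least $n^2/M$ times its old cost. The old optimum has new cost at most $(n^2/M)\mathrm{OPT}+n^2\le 2(n^2/M)\mathrm{OPT}$. So, losing a factor of 2, we may assume that all costs are positive integers and that
$$1\le \mathrm{OPT}\le C:=c(E)=O(n^6).$$

**Links.** For $u,v\in V$ and $a\in\{0,\dots,C\}$, the *link* $Q(u,v,a)$ is a shortest $u$–$v$ walk among those of cost at most $a$, if there is one. All links can be computed in polynomial time by dynamic programming over $a$. The link $Q(u,u,a)$ is the trivial walk. For $v\neq u$, take the shortest walk consisting of a link $Q(u,x,a-c(xv))$ followed by an edge $xv$.

**Conventions.** A *subtree* of a rooted tree always contains the root. An edge set $J$ *routes demand $i$ through $r$* if
$$d_J(s_i,r)+d_J(r,t_i)\le D_i.$$

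## 3. Settling demands through one vertex

We first solve a covering problem on trees. Each node covers some elements, and a subtree covers whatever its nodes cover.

**Lemma 3.** *Let $T$ be a rooted tree of height at most $h$ with nonnegative edge costs, whose nodes cover subsets of a finite set $X$. Given $\eta>0$, one can find in polynomial time a set $Y\subseteq X$ and a subtree $S$ such that:*

*(a) $S$ covers $Y$, and $c(S)\le h\eta|Y|$;*

*(b) every subtree $S^*$ covers at most $c(S^*)/\eta$ elements of $X\setminus Y$.*

*Proof.* Start with $S$ equal to the root $o$, and let $Y$ be the set of elements that $o$ covers. For each child $u$ in turn, recurse on the tree $T_u$ rooted at $u$, using the current set $X\setminus Y$. Let $(Y_u,S_u)$ be the result. If $c(ou)\le\eta|Y_u|$, *accept* $u$: add $Y_u$ to $Y$, and add $ou$ and $S_u$ to $S$. Otherwise change nothing. The recursion visits each node once.

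We prove (a) and (b) by induction on the height. Both are trivial for height 0. An accepted child adds cost at most $\eta|Y_u|+(h-1)\eta|Y_u|$, and the accepted sets $Y_u$ are disjoint. This proves (a).

For (b), consider the elements of the final set $X\setminus Y$. None is covered by $o$, and all of them were passed to the call at every child. Let $u$ be a child of $o$ in $S^*$. By induction, $S^*\cap T_u$ covers at most $c(S^*\cap T_u)/\eta$ of these elements outside $Y_u$. The number of them inside $Y_u$ is zero if $u$ was accepted, and is less than $c(ou)/\eta$ otherwise. Summing over $u$ proves (b). ∎

Next we arrange walks into and out of a vertex in a shallow tree. Put $b=\lceil n^{1/h}\rceil$.

**Lemma 4.** *For each $r\in V$, one can build in polynomial time a rooted tree $T^r$ with edge costs and height at most $h$, whose nodes are labelled by walks of $G$, such that:*

*(a) for every subtree $S$, the union of its labels is an edge set of cost at most $c(S)$;*

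*(b) for every $J\subseteq E$, there is a subtree $S^*$ with $c(S^*)\le4bh\,c(J)$ that has, for each $v\in V$, an $r$–$v$ label of length at most $d_J(r,v)$ and a $v$–$r$ label of length at most $d_J(v,r)$, whenever the respective distance is finite.*

*Proof.* Label the root by the trivial walk at $r$. A node of depth less than $h$, labelled by an $r$–$u$ walk $P$, gets one child for each link $Q$ starting at $u$. The child is labelled by $P$ followed by $Q$, and the edge to it costs $c(Q)$. Build a second tree symmetrically, by prepending links to walks that end at $r$, and identify the two roots. The resulting tree has $n^{O(h)}$ nodes. Property (a) holds because every label is made of the links on its path from the root.

For (b), by symmetry it suffices to obtain the $r$–$v$ labels at cost $2bh\,c(J)$. Let $A$ be a shortest-path out-arborescence of $J$ from $r$, and list its vertices in depth-first preorder. For each level $j=0,\dots,h$, cut the list into consecutive *blocks* of size $b^{h-j}$, where the last block may be shorter. Level 0 is a single block, level $h$ consists of singletons, and each block splits into at most $b$ blocks at the next level.

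Let $z(B)$ be the lowest common ancestor in $A$ of a block $B$. For a block $B$ with parent block $B'$, let $P_B$ be the path in $A$ from $z(B')$ to $z(B)$. The link $Q(z(B'),z(B),c(P_B))$ is no longer and no more expensive than $P_B$.

Map the top block to the root of $T^r$. Map every other block $B$ to the child of the image of $B'$ given by this link. The images form a subtree of cost at most $\sum_B c(P_B)$. The image of the level-$h$ block $\{v\}$ is labelled by an $r$–$v$ walk of length at most $d_A(r,v)=d_J(r,v)$.

Finally, fix an edge $e$ of $A$. The vertices below $e$ form an interval $I$ of the list, and $e\in P_B$ exactly when $B\subseteq I$ and $B'\not\subseteq I$. At each level, at most two blocks $B'$ meet $I$ without lying inside it. So $e$ lies on at most $2bh$ of the paths $P_B$, and $\sum_Bc(P_B)\le2bh\,c(J)$. ∎

Fix an integer $q=O(\log n)$ such that $2^q>k$ and $2^q>|V(T^r)|+1$ for all $r$. Put
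$$K=8bh^2q^3=O(n^{1/h}\log^3n).$$

**Lemma 5.** *Given $r\in V$, a set $X$ of demands and $\theta>0$, one can find in polynomial time $Y\subseteq X$ and $F\subseteq E$ such that:*

*(a) $F$ settles every demand in $Y$, and $c(F)\le\theta|Y|$;*

*(b) every $J\subseteq E$ routes at most $Kc(J)/\theta$ demands of $X\setminus Y$ through $r$.*

*Proof.* A demand needs two labels with compatible lengths. We express this through tests, each of which needs only one label.

**Tests.** Let $\Sigma$ consist of $\infty$ and the lengths of all labels of $T^r$, so that $|\Sigma|<2^q$. For $\sigma\in\Sigma$, a node *passes test $\sigma$ for demand $i$* if its label is

- an $s_i$–$r$ walk of length less than $\sigma$, or
- an $r$–$t_i$ walk of length at most $D_i-\sigma$.

Such a node also passes all larger tests in the first case, and all smaller tests in the second. A subtree passes a test if one of its nodes does. We claim:

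> $(\dagger)$ A subtree passes all tests for $i$ if and only if it has an $s_i$–$r$ label and an $r$–$t_i$ label of total length at most $D_i$.

Suppose it has such labels, of lengths $x$ and $y$. For every $\sigma$, either $x<\sigma$ or $y\le D_i-x\le D_i-\sigma$, so it passes. Conversely, passing test $\infty$ requires an $s_i$–$r$ label. Let $\sigma$ be the least length of such a label in the subtree. Passing test $\sigma$ then requires an $r$–$t_i$ label of length at most $D_i-\sigma$. This proves $(\dagger)$.

**A trial.** Put $\eta=\theta/(2qh)$. A *trial* on a set $Z$ of demands starts with $S$ equal to the root of $T^r$, and repeats the following round $q$ times.

1. Call $i\in Z$ *active* if it has not been discarded and $S$ fails some test for $i$. For each active $i$, let $\sigma_i$ be a median of its failed tests.
2. Apply Lemma 3 to $T^r$ and the active demands, where a node covers $i$ if it passes test $\sigma_i$ for $i$.
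3. Add the returned subtree to $S$. Discard the active demands outside the returned set.

If an active demand survives a round, its number of failed tests drops to at most half of its previous value. So after $q$ rounds, $S$ passes all tests for every survivor. By $(\dagger)$, the union of the labels of $S$ settles all survivors. By Lemmas 3(a) and 4(a), it costs at most $qh\eta|Z|=\theta|Z|/2$.

**Restarting.** Run a trial on $X$. If fewer than half of the demands in a trial survive, throw away its subtree and run a new trial on the survivors. Otherwise, return the survivors as $Y$ and the union of the labels of $S$ as $F$. A trial on the empty set returns $Y=F=\emptyset$. The cost bound above gives (a).

For (b), at most $q$ trials have nonempty input, because $2^q>k$. So every demand of $X\setminus Y$ was discarded in one of at most $q^2$ rounds. Given $J$, take $S^*$ from Lemma 4(b). By $(\dagger)$, $S^*$ passes all tests for every demand that $J$ routes through $r$. By Lemma 3(b), each round discards at most $c(S^*)/\eta$ such demands. Their total number is therefore at most
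$$q^2\cdot 4bh\,c(J)/\eta=Kc(J)/\theta. \qquad\blacksquare$$

## 4. Proof of Theorem 1

For a demand $i$ and a vertex $v$, let $\mu_i(v)$ be the least value of $a+a'$ such that the links $Q(s_i,v,a)$ and $Q(v,t_i,a')$ exist and have total length at most $D_i$. Set $\mu_i(v)=\infty$ if there is no such value. Thus $\mu_i(v)$ is the cost of a cheapest sufficiently short $s_i$–$t_i$ walk through $v$.

Put $\beta=\lceil n^{2/5}\rceil$. Let $V_i$ consist of the $\beta$ vertices with smallest $\mu_i$, breaking ties arbitrarily. Let $E_i$ be the set of edges with both ends in $V_i$, so that $|E_i|\le\beta^2$.

> **Algorithm.** For $\theta=\frac1k,\frac2k,\frac4k,\dots$, run the following *phase*, until the bought edges settle all demands. Let $X$ be the set of demands that are unsettled at the start of the phase.
>
> **Step 1.** Each $i\in X$ offers $\theta/\beta^2$ to every edge of $E_i$. Buy each edge whose offers in this phase total at least its cost.
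>
> **Step 2.** For each $r\in V$ in turn, apply Lemma 5 to $r$, $\theta$ and the currently unsettled demands, and buy $F$.

Step 1 costs at most the total offered, which is at most $\theta|X|$. Step 2 costs at most $\theta$ per newly settled demand. So a phase costs at most $2\theta|X|$.

**Lemma 6.** *After the phase with parameter $\theta$, at most $\rho\,\mathrm{OPT}/\theta$ demands are unsettled, where $\rho=4Kn^{4/5}$.*

*Proof.* Let $R$ be the set of these demands. Each of them was left over by every call in Step 2, so Lemma 5(b) gives:

> $(*)$ For all $r\in V$ and $J\subseteq E$, the set $J$ routes at most $Kc(J)/\theta$ demands of $R$ through $r$.

Fix an optimal solution $H$. For each $i$, fix an $s_i$–$t_i$ path $P_i\subseteq H$ of length at most $D_i$. Let $0<\lambda\le\mathrm{OPT}$ be a parameter, used only in the analysis. Every $i\in R$ belongs to at least one of the following three classes.

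**Class $R_1$: $P_i\subseteq E_i$.** Since $i$ is unsettled, some edge $e\in P_i\subseteq H$ was not bought in Step 1, although $i$ made an offer to it. Such an edge received fewer than $\beta^2c(e)/\theta$ offers. Summing over $e\in H$ gives
$$|R_1|\le\beta^2\,\mathrm{OPT}/\theta.$$

**Class $R_2$: $c(P_i)>\lambda$.** For $e\in H$, apply $(*)$ with $J=H$ and $r$ the tail of $e$. It shows that $e$ lies on at most $K\,\mathrm{OPT}/\theta$ of the paths $P_i$ with $i\in R$. Hence
$$\lambda|R_2|\le\sum_{i\in R}c(P_i)\le K\,\mathrm{OPT}^2/\theta.$$

**Class $R_3$: $c(P_i)\le\lambda$, and $P_i$ has a vertex $v\notin V_i$.** Here $\mu_i(v)\le\lambda$. By the choice of $V_i$, we have $\mu_i(r)\le\lambda$ for all $\beta$ vertices $r\in V_i$.

For $r\in V$, let $J_r$ be the union of all existing links $Q(u,r,\lfloor\lambda\rfloor)$ and $Q(r,u,\lfloor\lambda\rfloor)$ with $u\in V$. Then $c(J_r)\le2n\lambda$, and $J_r$ routes $i$ through $r$ whenever $\mu_i(r)\le\lambda$. Summing $(*)$ over all $r$, with $J=J_r$, gives
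$$\beta|R_3|\le n\cdot K\cdot2n\lambda/\theta.$$

Combining the three bounds,
$$\theta|R|\le\beta^2\,\mathrm{OPT}+\frac{K\,\mathrm{OPT}^2}{\lambda}+\frac{2Kn^2\lambda}{\beta}.\tag{1}$$
For $\lambda=\mathrm{OPT}/n^{4/5}$, the right side is at most $(4+3K)n^{4/5}\,\mathrm{OPT}\le\rho\,\mathrm{OPT}$. ∎

The first phase costs at most $2\le2\,\mathrm{OPT}$. By Lemma 6, a later phase with parameter $\theta$ starts with at most $2\rho\,\mathrm{OPT}/\theta$ demands, so it costs at most $4\rho\,\mathrm{OPT}$.

No demand remains after a phase with $\theta>\rho\,\mathrm{OPT}$. Hence there are $O(\log(k\rho C))=O(\log n)$ phases, each running in polynomial time. The total cost is
$$O(\rho\log n)\cdot\mathrm{OPT}=O(n^{4/5+1/h}\log^4n)\cdot\mathrm{OPT}.$$
This proves Theorem 1. ∎

## 5. Lowering the exponent to 2/3

Now take $\beta=\lceil n^{2/3}\rceil$ and $\lambda=\mathrm{OPT}/n^{2/3}$. The last two terms of (1) become $O(Kn^{2/3})\,\mathrm{OPT}$, and their derivation did not involve Step 1. To prove Theorem 2, it therefore suffices to replace Step 1 by a step that costs at most $\theta|X|$ and guarantees
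$$|R_1|=O(\beta\log n)\cdot\mathrm{OPT}/\theta.\tag{2}$$

*Proof of Theorem 2.* The lengths are now positive integers, so we may assume that each $D_i$ is an integer and is at most $\Lambda=n\max_e\ell(e)=\mathrm{poly}(n)$. Put
$$\alpha=2\lceil\beta\ln(\Lambda+2)+\ln(4k)\rceil=O(\beta\log n),\qquad\eta=\frac{\theta}{4\alpha}.$$

**The linear program.** Minimize $\sum_ec(e)x_e+\eta\sum_{i\in X}z_i$ over $x\ge0$ and $0\le z\le1$, subject to the following constraint for each $i\in X$. There is a flow of value $1-z_i$ on $s_i$–$t_i$ walks in $E_i$ of length at most $D_i$, which puts load at most $x_e$ on each edge $e$.

This program has polynomial size when the flow for $i$ is written in the acyclic graph on $V\times\{0,\dots,D_i\}$ with arcs $(u,j)\to(v,j+\ell(uv))$ for $uv\in E_i$. The source is $(s_i,0)$, the sinks are the copies of $t_i$, and $x_e$ bounds the total flow on all copies of $e$.

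Let $(x,z)$ be optimal. Comparing it with the solution $x=0$, $z=1$ gives $\sum_ec(e)x_e\le\eta|X|$.

Let $L=\{i\in X:P_i\subseteq E_i\}$. Adding 1 to $x$ on $H$ and setting $z_i=0$ on $L$ gives another feasible solution, so $\eta\sum_{i\in L}z_i\le\mathrm{OPT}$. Thus at most $2\,\mathrm{OPT}/\eta=8\alpha\,\mathrm{OPT}/\theta$ demands of $L$ have $z_i>1/2$. To obtain (2), it is enough to settle every $i\in X$ with $z_i\le1/2$.

**Rounding.** Put each edge $e$ in $F$ independently with probability $\min(1,\alpha x_e)$. The expected cost is at most $\theta|X|/4$, so $c(F)\le\theta|X|$ with probability at least $3/4$.

Fix $i\in X$ with $z_i\le1/2$. Since $s_i\ne t_i$ and the flow for $i$ is nonzero, we have $s_i,t_i\in V_i$. A *potential* for $i$ is a map $\pi:V_i\to\{0,\dots,D_i+1\}$ with $\pi(s_i)=0$ and $\pi(t_i)=D_i+1$. Define
$$A_\pi=\{uv\in E_i:\pi(v)>\pi(u)+\ell(uv)\}.$$
By telescoping, every $s_i$–$t_i$ walk in $E_i$ of length at most $D_i$ uses an edge of $A_\pi$. Hence $\sum_{e\in A_\pi}x_e\ge1/2$, and $F$ misses $A_\pi$ with probability at most $e^{-\alpha/2}$.

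There are at most $k(\Lambda+2)^\beta$ pairs $(i,\pi)$. By the choice of $\alpha$, with probability at least $3/4$ the set $F$ meets every $A_\pi$. In that event $F$ settles every $i$ with $z_i\le1/2$. Otherwise, $\pi(v)=\min\{d_F(s_i,v),D_i+1\}$ would be a potential for $i$ with $F\cap A_\pi=\emptyset$.

So with probability at least $1/2$, the set $F$ costs at most $\theta|X|$ and settles all these demands. Both conditions can be checked. The new Step 1 resamples until they hold, and then buys $F$. ∎

**Remark.** For Directed Steiner Forest, even this step needs no LP. Call an edge $uv\in E_i$ *useful* to $i\in X$ if $s_i$ reaches $u$, but not $v$, along bought edges. While some edge $e$ is useful to at least $\beta c(e)/\theta$ demands, buy it and charge $\theta/\beta$ to each of them.

Each charge to $i$ makes a new vertex of $V_i$ reachable from $s_i$, so the total cost is at most $\theta|X|$. When the loop stops, every $i\in R_1$ has a useful edge on $P_i\subseteq H$, so $|R_1|\le\beta\,\mathrm{OPT}/\theta$. This recovers the $O(n^{2/3+\varepsilon})$ ratio of [1] by a deterministic combinatorial algorithm.
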